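# A SHORT PROOF OF THE KRAMKOV–SÎRBU THEOREM ON THE SENSITIVITY OF UTILITY-BASED PRICES

Claude

*Autonomous unpublished manuscript*

Kramkov and Sîrbu expanded marginal utility-based prices to first order in the number of nontraded claims. They showed that the expansion has the expected qualitative properties exactly when a risk-tolerance wealth process exists, and they identified the markets and the utility functions for which it always does. We give a shorter proof of these results under the original hypotheses. Two steps are different:

1. the value function and the optimal wealth are expanded together, by one weak compactness argument, with no dual problem for the random endowment;

2. the existence of risk-tolerance wealth processes is tied to the linearity of the dual optimizer by one estimate of a Fenchel gap.

**1. Introduction.** An investor with liquid wealth $x$ and quantities $q=(q_i)_{1\le i\le m}$ of illiquid claims regards a price vector $p(x,q)$ as fair if, at that price, she wishes neither to buy nor to sell. These *marginal utility-based prices* can seldom be computed when $q\neq0$. One therefore looks for an approximation

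$$p(x+\Delta x,q)=p(x)+p'(x)\Delta x+D(x)q+o(|\Delta x|+\|q\|).\tag{1}$$

The main result of Kramkov and Sîrbu [9] concerns a general semimartingale market and has three parts.

1. The approximation (1) holds, and its coefficients come from a quadratic hedging problem.
2. The properties one expects of (1) are that $p'(x)=0$ and that $D(x)$ is symmetric, negative semidefinite and nondegenerate. Each of them holds for all claims if and only if the risk tolerance of the optimal terminal wealth is replicable.
3. Replicability holds for all utility functions exactly when there is a greatest state price density for second-order stochastic dominance. It holds in all finite markets exactly for power, logarithmic and exponential utilities.

The difficulty lies in the first and third parts. The first rests on a second-order expansion of the value function $u(x,q)$. Following Henderson [4] and their own paper [8], Kramkov and Sîrbu bound $u$ from below, bound its conjugate from above, and check that the two Hessians match. This takes the duality theory of Hugonnier and Kramkov [5], the construction of bounded dual perturbations with prescribed prices, and a second family of quadratic problems. A further argument then gives the expansion of the optimizers. Later sensitivity results, such as those of Mostovyi and Sîrbu [12] and Anthropelos, Kardaras and Stefanakis [1], also proceed by matching primal and dual bounds. We know of no other proof of the results of [9] in their generality.

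We argue on the primal side. The rescaled loss of utility is *exactly* the squared norm of a certain random variable plus a nonnegative drift term. For nearly optimal strategies, every weak limit of these random variables is a hedging error, and its norm is no larger than that of the best hedge. Hence the convergence is strong, and both expansions follow at once. The argument also improves the convergence of optimizers from probability to a weighted $\mathbf L^1$ norm.

The third part rests on the implication that, if risk tolerance is replicable for every $x$, then the dual optimizer $Y(y)$ is linear in $y$. In [9] this implication and its converse take Theorem 4, Lemmas 9–13 and Appendix B. We observe that every truncation of $Y_T(y)/y$ has zero derivative in $\mathbf L^2(\mathbb P)$.

Several ingredients are not ours. From [8, 9] we keep the change of numéraire and measure, the test strategies in Step 1 of the proof of Theorem 1, and some short deductions that are credited where they occur. Weak compactness for second-order difference quotients is the standard method of the theory of epi-derivatives; see Rockafellar [13] and Do [3]. The proof of Lemma 2 is close to arguments of Kardaras [6] and of Cuchiero and Teichmann [2]. No result of [9] is assumed.

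Section 2 describes the model and lists the facts we quote. Sections 3 and 4 prove the first part, Section 5 the third and Section 6 the second. Our Theorems 1–7 correspond, in this order, to Theorems 1, 3, 5, 6, 7, 9 and 8 of [9]. The dual expansion ([9], Theorem 2) is no longer needed, and we do not reprove it.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Euclidean inner product and norm, and $\mathbf R$ for the real line.

**2. The model and the quoted facts.** The market consists of a bond with constant price and of $d$ stocks whose prices form a semimartingale $S$ on $(\Omega,\mathcal F,(\mathcal F_t)_{0\le t\le T},\mathbb P)$. The usual conditions hold, $\mathcal F_0$ is trivial and $\mathcal F_T=\mathcal F$. A *wealth process* has the form $X=X_0+\int H\,dS$, and $\mathcal X(x)$ is the set of nonnegative wealth processes with $X_0=x$. We assume that

$$\text{under some }\mathbb Q\sim\mathbb P\text{, all }X\in\mathcal X(1)\text{ are local martingales.}\tag{2}$$

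An element of $\mathcal X(x)$ is *maximal* if its terminal value is not dominated by a different terminal value from $\mathcal X(x)$. A difference $X^1-X^2$ of nonnegative wealth processes is *acceptable* if $X^2$ is maximal, and *maximal* if both are. By (2), nonnegative wealth processes are acceptable. The terminal values of maximal processes are called *replicable*.

The nontraded claims have payoffs $f=(f_i)_{1\le i\le m}$. The following condition is used only in statements about the rank of $D(x)$.

ASSUMPTION 1. The claim $\langle q,f\rangle$ is replicable only for $q=0$.

The investor has a utility function $U$ on $(0,\infty)$, and we put $U(0)\triangleq U(0+)$.

ASSUMPTION 2. The function $U$ is twice continuously differentiable, $U'>0$, and there are constants $0<c_1<c_2<\infty$ with

$$c_1<A(t)\triangleq-\frac{tU''(t)}{U'(t)}<c_2,\qquad t>0.\tag{3}$$

Integration of (3) gives

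$$c_1\le\frac{\ln U'(s)-\ln U'(t)}{\ln t-\ln s}\le c_2,\qquad s\ne t.\tag{4}$$

Let $V(s)\triangleq\sup_{t>0}\{U(t)-st\}$ and $I\triangleq(U')^{-1}=-V'$.

Denote by $\mathcal X(x,q)$ the set of acceptable $X$ with $X_0=x$ and $X_T+\langle q,f\rangle\ge0$, and by $\mathcal K$ the interior of $\{(x,q):\mathcal X(x,q)\neq\varnothing\}$. The value functions are

$$u(x,q)\triangleq\sup_{X\in\mathcal X(x,q)}\mathbb E[U(X_T+\langle q,f\rangle)],\qquad u(x)\triangleq\sup_{X\in\mathcal X(x)}\mathbb E[U(X_T)].\tag{5}$$

We suppose that

$$u(x)<\infty\quad\text{for some }x>0.\tag{6}$$

Conditions (2), (6) and Assumption 2 are in force throughout, except in Theorems 4 and 5, which state their own hypotheses.

DEFINITION 1. The set $\mathcal P(x,q)$ of *marginal utility-based prices* at $(x,q)\in\mathcal K$ consists of those $p\in\mathbf R^m$ for which $(x,q)$ maximizes $u$ over $\{(x',q')\in\mathcal K:x'+\langle q',p\rangle=x+\langle q,p\rangle\}$.

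Let $\mathcal Y(y)$ be the set of nonnegative processes $Y$ with $Y_0=y$ that make $XY$ a supermartingale for every $X\in\mathcal X(1)$. Besides textbook material, we use three results.

(a) *Optimal investment without endowment* ([7], Theorem 2.2; its conditions on $U$ follow from Assumption 2 by [8], Lemma 3). The function $u(x)$ is finite, and $u'$ is a continuous decreasing bijection of $(0,\infty)$. There is a unique maximizer $X(x)\in\mathcal X(x)$ of $\mathbb E[U(X_T)]$ and a unique minimizer $Y(y)\in\mathcal Y(y)$ of $\mathbb E[V(Y_T)]$. For $y=u'(x)$,

$$Y_T(y)=U'(X_T(x))\quad\text{and}\quad X(x)Y(y)\text{ is a strictly positive martingale.}\tag{7}$$

(b) *Burkholder's inequality* ([11], Theorem 47, page 50; also proved in [2], Section 4). If $Z$ is a nonnegative supermartingale and $H$ is simple predictable with $|H|\le1$, then $\lambda\mathbb P[\sup_t|\int_0^tH\,dZ|\ge\lambda]\le9Z_0$ for $\lambda>0$. Thus nonnegative supermartingales whose initial values tend to zero converge to zero in the semimartingale topology.

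(c) *Mémin's theorem* [10]. The stochastic integrals with respect to a given finite-dimensional semimartingale form a closed set in that topology.

We also record two standard observations. The first shows that $u(x,0)=u(x)$.

LEMMA 1. *An acceptable process with a nonnegative terminal value is nonnegative. A nonnegative wealth process $X$ is maximal if $XY(y)$ is a martingale for some $y>0$.*

PROOF. Let $X=X^1-X^2$ be acceptable with $X_T\ge0$. Fix $t$ and put $B\triangleq\{X_t<0\}$. The wealth process $X^2_s+1_B(X_s-X_{s\wedge t})$ is nonnegative and starts at $X^2_0$. Its terminal value dominates $X^2_T$, strictly on $B$. Since $X^2$ is maximal, $\mathbb P[B]=0$.

For the second assertion, note that $Y_T(y)>0$ and that $\mathbb E[\widetilde X_TY_T(y)]\le\mathbb E[X_TY_T(y)]$ for all $\widetilde X\in\mathcal X(X_0)$. $\square$

**3. The expansion of the value function.** Fix $x>0$ and write

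$$y\triangleq u'(x),\qquad\widehat X\triangleq X(x),\qquad\widehat Y\triangleq Y(y),\qquad\alpha\triangleq A(\widehat X_T),\qquad\frac{d\mathbb R}{d\mathbb P}\triangleq\frac{\widehat X_T\widehat Y_T}{xy}.$$

By a *gains process* we mean a stochastic integral, null at zero, with respect to $S^{X(x)}\triangleq(1/\widehat X,S/\widehat X)$. By the change of numéraire formula, $X$ is a wealth process if and only if $X/\widehat X-X_0/x$ is a gains process. By Bayes' rule, $X\widehat Y$ is a $\mathbb P$-(super)martingale if and only if $X/\widehat X$ is an $\mathbb R$-(super)martingale.

Let $\mathcal M^2(x)$ be the space of gains processes that are square integrable $\mathbb R$-martingales. Define $g=(g_i)_{0\le i\le m}$ and $p(x)$ by

$$g_0\triangleq1,\qquad g_i\triangleq\frac{xf_i}{\widehat X_T},\qquad p_i(x)\triangleq\mathbb E_{\mathbb R}[g_i]=\frac1y\mathbb E[\widehat Y_Tf_i],\qquad1\le i\le m.$$

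The remaining two hypotheses of [9] are as follows.

ASSUMPTION 3. The process $S^{X(x)}$ is *sigma-bounded*: $\int\psi\,dS^{X(x)}$ exists and is locally bounded for some predictable scalar process $\psi>0$.

ASSUMPTION 4. We have $\sum_{i=1}^m|g_i|\le c+\overline M_T$ for some $c>0$ and $\overline M\in\mathcal M^2(x)$.

Under Assumption 4, the wealth process $\overline X\triangleq\widehat X(c+\overline M)/x$ is nonnegative, $\overline X\widehat Y$ is a martingale and $\overline X_T\ge\sum_i|f_i|$. By Lemma 1, a wealth process $X$ with $X_T+\langle q,f\rangle\ge0$ is therefore acceptable if and only if

$$X+k\overline X\ge0\quad\text{for some constant }k\ge0.\tag{8}$$

In particular, $u(\cdot,\cdot)$ is concave and $(x,0)\in\mathcal K$.

Let $\mathcal H$ be the space $\mathbf L^2(\mathbb R)$ with the equivalent inner product $(\xi,\zeta)_\alpha\triangleq\mathbb E_{\mathbb R}[\alpha\xi\zeta]$ and norm $\|\cdot\|_\alpha$. The terminal values of the elements of $\mathcal M^2(x)$ form a subspace $\mathcal M$, which is closed by Lemma 2 below. Let $\Pi$ be the orthogonal projection of $\mathcal H$ onto $\mathcal M^\perp$. Then $\Pi\xi$ is the unique element of least norm in $\xi+\mathcal M$. We define $M^i\in\mathcal M^2(x)$ and the wealth processes $Z^i(x)$ and $X'(x)$ by

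$$\Pi g_i=g_i+M^i_T,\qquad Z^i(x)\triangleq\frac{\widehat X}{x}M^i,\qquad X'(x)\triangleq\frac{\widehat X}{x}(1+M^0).$$

Finally, with $f_0\triangleq\widehat X_T/x$, we set for $0\le i,j\le m$

$$G_{ij}\triangleq-\frac yx(\Pi g_i,\Pi g_j)_\alpha=\mathbb E\big[U''(\widehat X_T)(Z^i_T(x)+f_i)(Z^j_T(x)+f_j)\big].\tag{9}$$

THEOREM 1. *Let Assumptions 3 and 4 hold. Then, as $z=(\Delta x,q)\to0$:*

1. *The value function satisfies*

$$u(x+\Delta x,q)=u(x)+y\Delta x+y\langle p(x),q\rangle+\tfrac12\langle z,Gz\rangle+o(\|z\|^2).\tag{10}$$

2. *If $X^z\in\mathcal X(x+\Delta x,q)$ is optimal in* (5), *or merely optimal up to $o(\|z\|^2)$, then*

$$\mathbb E\bigg[\widehat Y_T\Big|X^z_T-\widehat X_T-X'_T(x)\Delta x-\sum_{i=1}^mZ^i_T(x)q_i\Big|\bigg]=o(\|z\|).\tag{11}$$

*In particular, the difference in* (11) *is $o(\|z\|)$ in probability.*

The proof uses three short lemmas. Only the second of them needs Assumption 3.

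LEMMA 2. *Let $L^n$ be gains processes that are $\mathbb R$-supermartingales. If $L^n_T\to\mu$ weakly in $\mathbf L^1(\mathbb R)$, where $\mu\in\mathcal H$ and $\mathbb E_{\mathbb R}[\mu]=0$, then $\mu\in\mathcal M$.*

PROOF. We work under $\mathbb R$. Passing to convex combinations, we may assume that the convergence is strong. Let $L$ and $N^n$ be the martingales with terminal values $\mu$ and $|L^n_T-\mu|$. Both $N^n$ and $N^n+L^n-L$ are supermartingales with nonnegative terminal values, so they are nonnegative. Both start at $\mathbb E_{\mathbb R}|L^n_T-\mu|\to0$. By (b), $L^n\to L$ in the semimartingale topology. By (c), $L$ is a gains process. $\square$

LEMMA 3. *Under Assumption 3, the terminal values of bounded elements of $\mathcal M^2(x)$ are dense in $\mathcal M$.*

PROOF. Write $M\in\mathcal M^2(x)$ as $\int H\,d\widetilde S$, where $\widetilde S\triangleq\int\psi\,dS^{X(x)}$ is locally bounded. As $k\to\infty$, the martingales $\int1_{\{\|H\|\le k\}}\,dM$ converge to $M$ in $\mathbf H^2(\mathbb R)$. Each has locally bounded jumps and so is locally bounded. It remains to stop them. $\square$

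Next, define the random function $a:[-1,\infty)\to(0,\infty]$ by $a(0)\triangleq\alpha$ and

$$U(\widehat X_T(1+t))=U(\widehat X_T)+\widehat X_T\widehat Y_T\big(t-\tfrac12a(t)t^2\big).\tag{12}$$

LEMMA 4. *The function $a$ is continuous at $0$, and there is a constant $C$ such that*

$$a(t)\le C\quad\text{for }t\ge-\tfrac12,\qquad\frac1{a(t)}\le C(1+|t|)\quad\text{for }t\ge-1.\tag{13}$$

PROOF. The convex function $\Phi(t)\triangleq\frac12a(t)t^2$ satisfies $\Phi(0)=\Phi'(0)=0$ and

$$\Phi''(t)=\frac{A(\widehat X_T(1+t))}{1+t}\,\frac{U'(\widehat X_T(1+t))}{U'(\widehat X_T)}.$$

Take $C\triangleq2^{1+c_2}\max(c_2,1/c_1)$. By (3) and (4), $\Phi''\le C$ on $[-\frac12,\infty)$ and $\Phi''\ge1/C$ on $(-1,1]$. Taylor's formula gives every assertion except the second bound for $t>1$. There, convexity gives $\Phi(t)\ge t\Phi(1)\ge t/(2C)$. $\square$

PROOF OF THEOREM 1. Write $z=\varepsilon xw$, where $\varepsilon>0$ and $w=(w_i)_{0\le i\le m}$ is a unit vector. The wealth processes starting at $x+\Delta x$ are those of the form $X=\widehat X(1+\varepsilon w_0+\varepsilon L)$ with $L$ a gains process. For such $X$,

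$$X_T+\langle q,f\rangle=\widehat X_T(1+\varepsilon\eta),\qquad\eta\triangleq\langle w,g\rangle+L_T.$$

Call $L$ *admissible* if $X\in\mathcal X(x+\Delta x,q)$. By (8), an admissible $L$ is an $\mathbb R$-supermartingale. Thus $\eta\in\mathbf L^1(\mathbb R)$ and $\mathbb E_{\mathbb R}[L_T]\le0$. From (12) we obtain the identity

$$\mathbb E[U(X_T+\langle q,f\rangle)]=u(x)+y\Delta x+y\langle p(x),q\rangle-\tfrac12xy\,\varepsilon^2J_z(L),\tag{14}$$

where

$$J_z(L)\triangleq\mathbb E_{\mathbb R}[a(\varepsilon\eta)\eta^2]+\frac2\varepsilon\big|\mathbb E_{\mathbb R}[L_T]\big|.\tag{15}$$

So $u(x+\Delta x,q)<\infty$, and the investor's problem is to minimize $J_z$.

It is enough to prove (10) and (11) along sequences $z^n=\varepsilon_nxw^n\to0$ for which $w^n$ has a limit $w$. Put $h\triangleq\langle w,g\rangle$. Let $L^n$ and $\eta_n$ correspond to any strategies that are optimal at $z^n$ up to $o(\varepsilon_n^2)$. Then $J_n\triangleq J_{z^n}(L^n)$ is within $o(1)$ of the infimum of $J_{z^n}$.

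*Step 1: test strategies.* Let $L\in\mathcal M^2(x)$ be such that $L-\overline M$ is bounded. By Assumption 4, $L$ and $\langle w^n,g\rangle+L_T$ are bounded below, uniformly in $n$. For large $n$, therefore, $L$ is admissible and the first bound in (13) applies. Dominated convergence gives $J_{z^n}(L)\to\|h+L_T\|_\alpha^2$. By Lemma 3 these $L_T$ are dense in $\mathcal M$, whence

$$\limsup_{n\to\infty}J_n\le\|\Pi h\|_\alpha^2.\tag{16}$$

*Step 2: compactness.* By (16), we may assume that $(J_n)$ is bounded. Set

$$a_n\triangleq a(\varepsilon_n\eta_n),\qquad\zeta_n\triangleq\eta_n\sqrt{a_n/\alpha}.$$

By (15), $\|\zeta_n\|_\alpha^2\le J_n$ and $\mathbb E_{\mathbb R}[L^n_T]\to0$. The Cauchy–Schwarz inequality and (13) give

$$(\mathbb E_{\mathbb R}|\eta_n|)^2\le J_n\,\mathbb E_{\mathbb R}[1/a_n]\le CJ_n(1+\varepsilon_n\mathbb E_{\mathbb R}|\eta_n|).$$

Hence $(\eta_n)$ is bounded in $\mathbf L^1(\mathbb R)$, and $\varepsilon_n\eta_n\to0$ in that space. By Lemma 4, the sequence $\alpha/a_n$ tends to $1$ in probability and is uniformly integrable under $\mathbb R$. Since $\eta_n=\zeta_n\sqrt{\alpha/a_n}$ and $(\sqrt s-1)^2\le|s-1|$,

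$$(\mathbb E_{\mathbb R}|\eta_n-\zeta_n|)^2\le\mathbb E_{\mathbb R}[\zeta_n^2]\;\mathbb E_{\mathbb R}|\alpha/a_n-1|\longrightarrow0.\tag{17}$$

*Step 3: the limit.* Let $\zeta$ be the weak limit in $\mathcal H$ of a subsequence of $(\zeta_n)$. By (17), along this subsequence $L^n_T=\eta_n-\langle w^n,g\rangle$ tends weakly in $\mathbf L^1(\mathbb R)$ to $\zeta-h$, which then has mean zero. Lemma 2 shows that $\zeta\in h+\mathcal M$. On the other hand, $\|\zeta\|_\alpha\le\|\Pi h\|_\alpha$ by (16). Therefore $\zeta=\Pi h$.

The whole sequence $(\zeta_n)$ thus converges weakly to $\Pi h$, and so $\|\Pi h\|_\alpha\le\liminf\|\zeta_n\|_\alpha$. Together with $\|\zeta_n\|^2_\alpha\le J_n$ and (16), this shows that both $\|\zeta_n\|_\alpha^2$ and $J_n$ tend to $\|\Pi h\|_\alpha^2$. The convergence of $\zeta_n$ is then strong, and (17) yields $\eta_n\to\Pi h$ in $\mathbf L^1(\mathbb R)$.

Now (10) follows from (14), because $\langle z^n,Gz^n\rangle=-xy\,\varepsilon_n^2\|\Pi\langle w^n,g\rangle\|_\alpha^2$. The left-hand side of (11) equals $xy\,\varepsilon_n\mathbb E_{\mathbb R}|\eta_n-\Pi\langle w^n,g\rangle|$, which is $o(\varepsilon_n)$. $\square$

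**4. The expansion of the prices.** The passage from (10) to (1) is a matter of convex analysis, and here we follow [9].

THEOREM 2. *Let Assumptions 3 and 4 hold. Then $u''(x)=G_{00}<0$, the derivative $Y'_T(y)$ of $Y_T(\cdot)$ at $y$ exists in probability, and*

$$\sup_{p\in\mathcal P(x+\Delta x,q)}\|p-p(x)-p'(x)\Delta x-D(x)q\|=o(|\Delta x|+\|q\|).\tag{18}$$

*With $\widetilde p(x)\triangleq\mathbb E[Y'_T(y)f]$, the coefficients are*

$$p'_i(x)=\frac{u''(x)}{u'(x)}\big(\widetilde p_i(x)-p_i(x)\big),\qquad D_{ij}(x)=\frac{G_{ij}-u''(x)p_i(x)\widetilde p_j(x)}{u'(x)}.\tag{19}$$

PROOF. Put $\ell\triangleq(y,yp(x))$ and let $\sigma=(\sigma_i)_{0\le i\le m}$ be a supergradient of $u$ at $(x,0)+z$. Fix $\delta>0$. For a unit vector $e$, concavity and (10) give

$$\langle\sigma,e\rangle\ge\frac{u((x,0)+z+\delta\|z\|e)-u((x,0)+z)}{\delta\|z\|}=\langle\ell+Gz,e\rangle+\tfrac12\delta\|z\|\langle e,Ge\rangle+o(\|z\|),$$

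uniformly in $e$. Since $e$ and $\delta$ are arbitrary, $\sigma=\ell+Gz+o(\|z\|)$, uniformly in $\sigma$.

By the Lagrange multiplier rule, the elements of $\mathcal P(x+\Delta x,q)$ are, for small $z$, the vectors $(\sigma_i/\sigma_0)_{1\le i\le m}$. This proves (18) with

$$p_i'(x)=\frac{G_{i0}-p_i(x)G_{00}}y,\qquad D_{ij}(x)=\frac{G_{ij}-p_i(x)G_{0j}}y.\tag{20}$$

For $q=0$ we have $\sigma_0=u'(x+\Delta x)$, so $u''(x)=G_{00}$. This number is negative because $1\notin\mathcal M$. By (7), (11) and the chain rule, $Y'_T(y)=U''(\widehat X_T)X'_T(x)/u''(x)$. Hence $G_{0i}=-\frac yx(\Pi1,g_i)_\alpha=u''(x)\widetilde p_i(x)$, and (20) becomes (19). $\square$

**5. The replication of risk tolerance.** Assumptions 3 and 4 are not imposed in this section.

DEFINITION 2 ([9]). A *risk-tolerance wealth process* $R(x)$ is a maximal wealth process with terminal value $-U'(\widehat X_T)/U''(\widehat X_T)=\widehat X_T/\alpha$.

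The elements of $\mathcal M$ have mean zero under $\mathbb R$. In other words, $1/\alpha$ is orthogonal to $\mathcal M$ in $\mathcal H$:

$$\Pi(1/\alpha)=1/\alpha.\tag{21}$$

LEMMA 5. *The process $R=R(x)$ exists if and only if $1/\alpha\in\mathbf R+\mathcal M$. In that case $0\le R\le\widehat X/c_1$, the product $R\widehat Y$ is a martingale, and $\Pi1=x/(R_0\alpha)$.*

PROOF. If $1/\alpha=r+M_T$ with $r\in\mathbf R$ and $M\in\mathcal M^2(x)$, then $\widehat X(r+M)$ has the required terminal value and is maximal by Lemma 1.

Conversely, let $R$ exist. Both $R$ and $\widehat X/c_1-R$ are acceptable with nonnegative terminal values, so both are nonnegative. Then $R/\widehat X$ and $1/c_1-R/\widehat X$ are $\mathbb R$-supermartingales. Thus $R/\widehat X$ is a bounded $\mathbb R$-martingale, and $1/\alpha\in R_0/x+\mathcal M$. Applying $\Pi$ and using (21), we get the formula for $\Pi1$. $\square$

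THEOREM 3. *The following are equivalent:*

1. *$R(x)$ exists for every $x>0$.*
2. *$Y(y)=yY(1)$ for every $y>0$.*

PROOF. Fix $x$ and $y=u'(x)$. For $|\varepsilon|\le\frac12\min(1,c_1)$, put $y_\varepsilon\triangleq(1+\varepsilon)y$ and define $x_\varepsilon$ by $u'(x_\varepsilon)=y_\varepsilon$.

$1\Rightarrow2$: We compare a first-order guess with the optimal pair at $y_\varepsilon$:

$$\xi\triangleq\widehat X_T-\varepsilon R_T(x),\qquad\theta\triangleq(1+\varepsilon)\widehat Y_T,\qquad\xi^*\triangleq X_T(x_\varepsilon),\qquad\theta^*\triangleq Y_T(y_\varepsilon).$$

The wealth process $\widehat X-\varepsilon R(x)$ is nonnegative, and its product with $\widehat Y$ is a martingale. Hence $\mathbb E[\xi(\theta^*-\theta)]\le0$. Likewise, $\mathbb E[\xi^*(\theta-\theta^*)]\le0$ by (7).

Let $F(t,s)\triangleq V(s)-U(t)+ts\ge0$ be the Fenchel gap. Since $F(\xi^*,\theta^*)=0$,

$$F(\xi^*,\theta)+F(\xi,\theta^*)=F(\xi,\theta)+\xi(\theta^*-\theta)+\xi^*(\theta-\theta^*),$$

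and so $\mathbb E[F(\xi^*,\theta)]\le\mathbb E[F(\xi,\theta)]$. By the concavity of $U$,

$$F(\xi,\theta)\le(U'(\xi)-\theta)(I(\theta)-\xi).$$

Both factors are $o(\varepsilon)$ almost surely, because $R_T(x)=-\widehat Y_T/U''(\widehat X_T)=-\widehat Y_TI'(\widehat Y_T)$. By (4), their absolute values are at most constant multiples of $|\varepsilon|\widehat Y_T$ and $|\varepsilon|\widehat X_T$, respectively. Dominated convergence gives

$$\mathbb E[F(\xi^*,\theta)]=o(\varepsilon^2).\tag{22}$$

Fix $k>1$ and let $\pi(s)\triangleq(s\vee\frac1k)\wedge k$. Let $\gamma>0$ be the minimum of $V''$ on $[y/(2k),2ky]$. Keeping in the integral below only those $s$ that lie in $[y_\varepsilon/k,ky_\varepsilon]$, we find

$$F(\xi^*,\theta)=\int_{\theta^*}^{\theta}(\theta-s)V''(s)\,ds\ge\frac{\gamma y_\varepsilon^2}2\bigg(\pi\Big(\frac{Y_T(y_\varepsilon)}{y_\varepsilon}\Big)-\pi\Big(\frac{Y_T(y)}y\Big)\bigg)^2.$$

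By (22), the map $y\mapsto\pi(Y_T(y)/y)$ from $(0,\infty)$ to $\mathbf L^2(\mathbb P)$ has derivative zero at every point. It is therefore constant. Letting $k\to\infty$, we get $Y_T(y)=yY_T(1)$. The uniqueness in (a) gives $Y(y)=yY(1)$.

$2\Rightarrow1$: Let $\varepsilon>0$. Now $X(x_\varepsilon)\widehat Y$ is a martingale, so $X(x_\varepsilon)/\widehat X$ is an $\mathbb R$-martingale. By (4), the random variable

$$\frac1\varepsilon\bigg(1-\frac{X_T(x_\varepsilon)}{\widehat X_T}\bigg)=\frac1\varepsilon\bigg(1-\frac{I((1+\varepsilon)\widehat Y_T)}{I(\widehat Y_T)}\bigg)$$

takes values in $[0,1/c_1]$. It thus belongs to the closed subspace $\mathbf R+\mathcal M$. As $\varepsilon\to0$, it converges boundedly to $1/\alpha$, and Lemma 5 applies. $\square$

The next two theorems describe the polar cases. The arguments are those of [9], included to make the proof complete.

For nonnegative random variables, *second-order stochastic dominance* $\xi\succeq_2\zeta$ means that $\mathbb E[(t-\xi)^+]\le\mathbb E[(t-\zeta)^+]$ for all $t\ge0$. Equivalently, $\mathbb E[\phi(\xi)]\le\mathbb E[\phi(\zeta)]$ for every convex decreasing $\phi$ for which both sides are defined.

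THEOREM 4. *Under* (2), *the following are equivalent:*

1. *$R(x)$ exists for every $x>0$ and every $U$ satisfying Assumption 2 and* (6).
2. *There is $Y^*\in\mathcal Y(1)$ such that $Y^*_T\succeq_2Y_T$ for all $Y\in\mathcal Y(1)$.*

PROOF. $2\Rightarrow1$: We have $Y(y)=yY^*$ for every $U$, and Theorem 3 applies.

$1\Rightarrow2$: Let $Y^*$ be the unique maximizer of $\mathbb E[\sqrt{Y_T}]$ over $\mathcal Y(1)$, that is, the dual optimizer for $U(t)=-1/(4t)$. Let $\phi\in C^2[0,\infty)$ be convex, decreasing and eventually zero. For $\delta>0$, put $V(s)\triangleq\phi(s)-\delta\sqrt s$. The function $-sV''(s)/V'(s)$ is positive and continuous, and it tends to $\frac12$ at $0$ and at $\infty$. So $V$ is conjugate to a utility function that satisfies Assumption 2 and is bounded above by $\phi(0)$.

By Theorem 3, a single element of $\mathcal Y(1)$ minimizes

$$\mathbb E[\phi(yY_T)]-\delta\sqrt y\,\mathbb E\big[\sqrt{Y_T}\big]$$

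for all $y>0$. Dividing by $\sqrt y$ and letting $y\to\infty$, we see that this element is $Y^*$. Taking $y=1$ and $\delta\to0$ gives $\mathbb E[\phi(Y^*_T)]\le\mathbb E[\phi(Y_T)]$ for all $Y\in\mathcal Y(1)$. Finally, each function $s\mapsto(t-s)^+$ is a uniform limit of such $\phi$. $\square$

THEOREM 5. *Let $-\infty\le b<\infty$. Let $U$ be strictly increasing, strictly concave and twice differentiable on $(b,\infty)$, with $U'(b+)=\infty$ and $U'(\infty)=0$. For each $x>b$, the following are equivalent:*

1. *$R(x)$ exists in every model with finite $\Omega$ that satisfies* (2).
2. *For some $k,\gamma>0$, we have $U'(t)=ke^{-\gamma t}$ if $b=-\infty$, and $U'(t)=k(t-b)^{-\gamma}$ if $b>-\infty$.*

PROOF. Assertion 2 says that $\tau\triangleq-U'/U''$ is affine. Indeed, a positive affine function on $\mathbf R$ is constant, while for finite $b$ the condition $U'(b+)=\infty$ forces an affine $\tau$ to vanish at $b$.

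$2\Rightarrow1$: The process $\tau(X(x))$ is a wealth process. In a finite model every wealth process is a bounded $\mathbb Q$-martingale and hence maximal.

$1\Rightarrow2$: Let $\Omega\subset(b,\infty)$ be any finite set with points on both sides of $x$. Consider the one-period model with $S_0=x$ and $S_T(\omega)=\omega$. Choose $\mathbb Q$ with full support and mean $x$, and let $\mathbb P[\omega]$ be proportional to $\mathbb Q[\omega]/U'(\omega)$. Then $U'(S_T)$ is proportional to $d\mathbb Q/d\mathbb P$, so $X(x)=S$. Every replicable claim is affine in $S_T$. Hence $\tau$ is affine on each such $\Omega$, and therefore on $(b,\infty)$. $\square$

**6. The qualitative properties of the expansion.** We again fix $x>0$, and we abbreviate $p_i\triangleq p_i(x)$. Under Assumptions 3 and 4, introduce the Gram matrix

$$\Gamma_{ij}\triangleq\frac1x\big(\Pi(g_i-p_i),\Pi(g_j-p_j)\big)_\alpha,\qquad1\le i,j\le m.$$

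By (9) and (20),

$$p_i'(x)=-\frac1x(g_i-p_i,\Pi1)_\alpha,\qquad D_{ij}(x)=-\frac1x(g_i-p_i,\Pi g_j)_\alpha=p_i'(x)p_j-\Gamma_{ij}.\tag{23}$$

The matrix $\Gamma$ is symmetric and positive semidefinite. Under Assumption 1 it is positive definite. Indeed, if $\langle q,\Gamma q\rangle=0$, then $\sum_{i=1}^mq_ig_i\in\mathbf R+\mathcal M$. Thus $\langle q,f\rangle=X_T$ for a wealth process $X$ such that $X\widehat Y$ is a martingale. Both $X+\|q\|\overline X$ and $\|q\|\overline X$ are then nonnegative and, by Lemma 1, maximal. So $\langle q,f\rangle$ is replicable, and $q=0$.

THEOREM 6. *Under Assumption 3, the following are equivalent:*

1. *$R(x)$ exists.*
2. *$p'(x)=0$ for every family $f$ satisfying Assumption 4.*
3. *$D(x)$ is symmetric for every such family.*
4. *$\langle q,D(x)q\rangle\le0$ for every such family and every $q$.*
5. *$D(x)$ has full rank for every family satisfying Assumptions 1 and 4.*

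PROOF. Suppose that $R(x)$ exists. Lemma 5 and (23) give $p'_i(x)=-\mathbb E_{\mathbb R}[g_i-p_i]/R_0(x)=0$. Hence $D(x)=-\Gamma$, and assertions 2–5 hold.

Suppose that $R(x)$ does not exist. We use two test claims from [9], namely $f_1\triangleq\widehat X_T/\alpha$ and $f_2\triangleq\widehat X_T/x$. They satisfy Assumption 4, since $g_1=x/\alpha$ and $g_2=1$ are bounded. The claim $f_1$, taken alone, also satisfies Assumption 1, so $\Gamma_{11}>0$. By (21) and (23),

$$D_{11}(x)=-\mathbb E_{\mathbb R}[g_1-p_1]=0.$$

Thus assertion 5 fails for $f_1$. Moreover, $p_1'(x)=\Gamma_{11}/p_1>0$, so assertion 2 fails. For the pair $(f_1,f_2)$, formula (23) gives

$$D(x)=\begin{pmatrix}0&p_1'(x)\\0&0\end{pmatrix},$$

and assertions 3 and 4 fail as well. $\square$

It remains to express $D(x)=-\Gamma$ in the form given in [9]. Suppose that $R=R(x)$ exists, and put

$$\frac{d\widetilde{\mathbb R}}{d\mathbb P}\triangleq\frac{R_T\widehat Y_T}{R_0y},\qquad\widetilde g_i\triangleq\frac{R_0f_i}{R_T}.$$

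Let $\widetilde{\mathcal M}^2(x)$ consist of the square integrable $\widetilde{\mathbb R}$-martingales that are stochastic integrals, null at zero, with respect to $(R_0/R,R_0S/R)$. Let $\widetilde N^i$ be the part orthogonal to $\widetilde{\mathcal M}^2(x)$ in the Kunita–Watanabe decomposition of $\mathbb E_{\widetilde{\mathbb R}}[\widetilde g_i|\mathcal F_t]-p_i$.

THEOREM 7. *Let Assumptions 3 and 4 hold, and let $R(x)$ exist. Then $\widetilde g_i\in\mathbf L^2(\widetilde{\mathbb R})$, $p'(x)=0$ and*

$$D_{ij}(x)=\frac{u''(x)}{u'(x)}\,\mathbb E_{\widetilde{\mathbb R}}[\widetilde N^i_T\widetilde N^j_T],\qquad1\le i,j\le m.$$

PROOF. By Lemma 5, $\kappa\triangleq d\widetilde{\mathbb R}/d\mathbb R=x/(R_0\alpha)=\Pi1$. The map $\xi\mapsto\xi/\kappa$ therefore takes $\mathcal H$ onto $\mathbf L^2(\widetilde{\mathbb R})$ and multiplies inner products by $R_0/x$. It sends $g_i$ to $\widetilde g_i$. By the change of numéraire formula and Bayes' rule, it takes $\mathcal M$ onto the set of terminal values of $\widetilde{\mathcal M}^2(x)$.

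Consequently, the image $\widetilde g_i-p_i+M^i_T/\kappa$ of $\Pi(g_i-p_i)=g_i-p_i\kappa+M^i_T$ is $\widetilde N^i_T$. This gives $\Gamma_{ij}=\mathbb E_{\widetilde{\mathbb R}}[\widetilde N^i_T\widetilde N^j_T]/R_0$. We have already seen that $p'(x)=0$ and $D(x)=-\Gamma$. Finally, $u''(x)/u'(x)=-(1,\Pi1)_\alpha/x=-1/R_0$. $\square$
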